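# Short proofs for asymptotic separation numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuhrmann, Gröger and Jäger proved that asymptotic separation numbers are unbounded for non-equicontinuous almost automorphic minimal systems, and finite for almost sure 1-1 extensions of equicontinuous systems. We give a short, direct proof of each half of this theorem. The first uses a single orbit and shows that almost automorphy is not needed.

A single orbit also yields infinite separation numbers in the presence of positive entropy or weak mixing. Finally, we give a self-contained proof of their theorem on pinched skew products. It covers all supercritical parameters and shows that the amorphic complexity, taken over a base set of full measure, equals one.

## 1 Introduction

Entropy does not distinguish an irrational rotation from its Sturmian coding. Separation numbers and amorphic complexity were introduced in [FGJ] to make distinctions of this kind. The main structural theorem of that paper, Theorem 1.2 below, describes how separation numbers change when one passes from an equicontinuous system to an almost 1-1 extension. Our aim is a simpler proof of it. We also treat two companion results. The three proofs are independent, and none uses a result of [FGJ].

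For a self-map $f$ of a metric space $(X,d)$, write
$$
\nu(f,\delta,x,y):=\limsup_{n\to\infty}\frac1n\,\#\{0\le k<n\mid d(f^k(x),f^k(y))\ge\delta\}.
$$
A set is *$(f,\delta,\nu)$-separated* if this frequency is at least $\nu$ for any two of its points. The supremum of the cardinalities of such sets is $\mathrm{Sep}(f,\delta,\nu)$. Separation numbers are *finite* if $\mathrm{Sep}(f,\delta,\nu)<\infty$ for all $\delta,\nu>0$, and *infinite* otherwise. They are *bounded* if $\sup_{\nu>0}\mathrm{Sep}(f,\delta,\nu)<\infty$ for all $\delta>0$, and *unbounded* otherwise.

The first result places chaotic systems at one end of this scale.

**Theorem 1.1** ([FGJ, Theorem 1.1]). *Let $f$ be a continuous self-map of a compact metric space. Assume that $f$ has positive topological entropy, or a weakly mixing invariant probability measure whose support is not a single point. Then its separation numbers are infinite.*

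In [FGJ], the entropy case rests on Downarowicz's theorem that positive entropy implies distributional chaos [D]. An extension to group actions appears in [FGJK]. In Section 2 we use only the variational principle and basic facts on partitions. The idea is that separation frequencies within a generic orbit are controlled by correlations of the measure. For subshifts, Kasjan and Keller use the same relation in their study of discrete spectrum [KK].

At the other end are the equicontinuous systems, whose separation numbers are clearly bounded. Let $h:X\to\Xi$ be a continuous surjection of compact metric spaces with $h\circ f=g\circ h$. One calls $f$ an *almost sure 1-1 extension* of $g$ if $\{\xi\mid \#h^{-1}(\xi)>1\}$ is null for every $g$-invariant probability measure.

**Theorem 1.2** (Main theorem). *Let $f$ be a continuous self-map of a compact metric space.*

*(a) If $f$ is minimal and not equicontinuous, then its separation numbers are unbounded.*

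*(b) If $f$ is an almost sure 1-1 extension of an equicontinuous system, then its separation numbers are finite.*

This contains [FGJ, Theorem 1.2], where $f$ is a homeomorphism and is also assumed to be almost automorphic in (a). In particular, a minimal system has bounded separation numbers exactly when it is equicontinuous. This complements the fact that it has finite separation numbers exactly when it is mean equicontinuous [FG, Theorem 4.3].

The original proof of (a) passes to an equicontinuous factor and constructs families of open sets inductively, using singleton fibres. Our proof, in Section 2, needs neither the factor nor the induction. As in Bochner's description of almost periodicity, it looks at total boundedness of the family of iterates.

For (b), the original proof combines two lemmas on fibres with two successive limits of measures. Another route leads through mean equicontinuity; see [LTY, DG, GJY] and [FG, Proposition 4.1]. We take a single limit of measures on $X\times X$. This condenses the known arguments, and the use of invariant measures on the fibre product is familiar from that literature.

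Quantitative information is given by the *lower* and *upper amorphic complexity*
$$
\underline{\mathrm{ac}}(f):=\sup_{\delta>0}\liminf_{\nu\to0}\frac{\log \mathrm{Sep}(f,\delta,\nu)}{-\log\nu},\qquad
\overline{\mathrm{ac}}(f):=\sup_{\delta>0}\limsup_{\nu\to0}\frac{\log \mathrm{Sep}(f,\delta,\nu)}{-\log\nu}.
$$
A common value is written $\mathrm{ac}(f)$. The longest argument in [FGJ] concerns these quantities for the skew products
$$
f^\beta(\theta,x)=\big(\theta+\omega,\ (|\sin\pi\theta|+\beta)\tanh(\alpha x)\big),\qquad \alpha,\beta\ge0 .
$$
We let $f^\beta$ act on $\mathbb T^1\times[0,1+\beta]$, which it maps into itself, and use the maximum metric. Write $\|\theta\|$ for the distance from $\theta$ to $0$ in $\mathbb T^1=\mathbb R/\mathbb Z$. The number $\omega$ is *Diophantine* if there are $c,\tau>0$ with $\|n\omega\|\ge cn^{-\tau}$ for all $n\ge1$.

**Theorem 1.3.** *Let $\omega$ be Diophantine. If $\alpha>2$, then there is a set $\Omega\subseteq\mathbb T^1$ of full Lebesgue measure, invariant under rotation by $\omega$, such that*
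$$
\mathrm{ac}\big(f^0|_{\Omega\times[0,1]}\big)=1 .
$$
*If $\beta>0$, then $\mathrm{ac}(f^\beta)=0$ for all $\alpha\ge0$.*

This sharpens [FGJ, Theorem 6.1], which gives $0<\underline{\mathrm{ac}}\le\overline{\mathrm{ac}}<\infty$ in the first assertion, for sufficiently large $\alpha$. Section 3 contains the proof. We do not revisit the estimates of [FGJ] involving box dimension or Toeplitz skeletons.

## 2 Infinite, finite and unbounded separation numbers

Throughout this section, $f$ is a continuous self-map of a compact metric space $(X,d)$. Both cases of Theorem 1.1 follow from one observation.

**Lemma 2.1.** *Let $\mu$ be an ergodic probability measure, and let $A,B$ be Borel sets with $d(A,B)\ge\delta>0$. Suppose that, for some $\nu>0$, the set $D:=\{n\ge1\mid\mu(A\cap f^{-n}(B))\ge\nu\}$ has density one. Then $\mathrm{Sep}(f,\delta,\nu)=\infty$.*

*Proof.* Finitely many translates of $D$ always have infinite intersection. We can therefore choose $0\le n_1<n_2<\dots$ inductively with $n_j-n_i\in D$ for $i<j$. By Birkhoff's theorem, some point $x$ visits each of the sets $f^{-n_i}(A)\cap f^{-n_j}(B)$, $i<j$, with frequency at least $\nu$. At the time of such a visit, the orbits of $f^{n_i}(x)$ and $f^{n_j}(x)$ are in $A$ and $B$, respectively. Hence the points $f^{n_i}(x)$ form an infinite $(f,\delta,\nu)$-separated set. ∎

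**Proof of Theorem 1.1.** If $\mu$ is weakly mixing, let $A,B$ be small balls around two points of its support. The measure is ergodic, and $\mu(A\cap f^{-n}(B))\to\mu(A)\mu(B)>0$ along a set of density one. So Lemma 2.1 applies.

Now assume positive entropy. We use three textbook facts [W, Chapters 4 and 8]:

- Topological entropy is the supremum of $h_\mu(f)$ over ergodic $\mu$.
- For finite partitions, $h_\mu(f,\mathcal P\vee\mathcal Q)\le h_\mu(f,\mathcal P)+h_\mu(f,\mathcal Q)$.
- The entropy $h_\mu(f,\mathcal P)$ is the decreasing limit of $H_\mu(\mathcal P\mid\bigvee_{k=1}^nf^{-k}\mathcal P)$.

Every finite partition is a join of two-set partitions. The first two facts thus give an ergodic $\mu$ and a partition $\mathcal P=\{Y,Y^c\}$ with $h_\mu(f,\mathcal P)>0$. Let $\mathcal Q_n$ consist of $Y\triangle f^{-n}(Y)$ and its complement. Since $\mathcal Q_n\vee f^{-n}\mathcal P$ refines $\mathcal P$, the third fact gives
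$$
0<h_\mu(f,\mathcal P)\le H_\mu(\mathcal P\mid f^{-n}\mathcal P)\le H_\mu(\mathcal Q_n)\qquad(n\ge1).
$$
Hence there is $\nu>0$ such that
$$
\mu(Y\cap f^{-n}(Y^c))=\tfrac12\,\mu(Y\triangle f^{-n}(Y))\ge3\nu\qquad(n\ge1).
$$
Choose compact sets $A\subseteq Y$ and $B\subseteq Y^c$, each omitting measure less than $\nu$. They are a positive distance apart, and $\mu(A\cap f^{-n}(B))\ge\nu$ for all $n\ge1$. Lemma 2.1 applies again. ∎

We come to the main theorem. In part (a), minimality takes the place of the ergodic theorem.

**Proof of Theorem 1.2(a).** A family of continuous self-maps of $X$ that is totally bounded in the uniform metric is equicontinuous. So the iterates of $f$ are not totally bounded. That is, there are $\delta>0$ and times $n_1,n_2,\dots$ such that the open sets
$$
U_{ij}:=\{z\in X\mid d(f^{n_i}(z),f^{n_j}(z))>\delta\},\qquad i<j,
$$
are all non-empty. By minimality and compactness, there are $L_{ij}\in\mathbb N$ with $X=\bigcup_{0\le k<L_{ij}}f^{-k}(U_{ij})$. Fix any $x\in X$. Its orbit enters $U_{ij}$ at least once in every $L_{ij}$ consecutive steps. Since iterates commute, this gives
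$$
\nu\big(f,\delta,f^{n_i}(x),f^{n_j}(x)\big)\ge1/L_{ij}.
$$
For every $m\ge2$, the $m$ points $f^{n_1}(x),\dots,f^{n_m}(x)$ are therefore $(f,\delta,\nu)$-separated with $\nu=\min_{i<j\le m}1/L_{ij}>0$. ∎

If $f$ is a homeomorphism and equicontinuity refers to all integer iterates, the same proof applies with $n_i\in\mathbb Z$.

**Proof of Theorem 1.2(b).** Let $h$ be the factor map onto the equicontinuous system $g$ on $(\Xi,\rho)$, and suppose $\mathrm{Sep}(f,\delta,\nu)=\infty$. As $\Xi$ is compact, the pigeonhole principle gives $(f,\delta,\nu)$-separated pairs $x_j,y_j$ with $\rho(h(x_j),h(y_j))\to0$. By equicontinuity,
$$
\sup_{k\ge0}\rho\big(h(f^k(x_j)),h(f^k(y_j))\big)\to0\qquad(j\to\infty). \tag{2.1}
$$
Let $\kappa_j$ be the empirical measure of the first $n_j$ points of the orbit of $(x_j,y_j)$ under $f\times f$. Here $n_j\ge j$ is chosen so that $\kappa_j$ gives mass at least $\nu-1/j$ to the closed set $K:=\{(x,y)\mid d(x,y)\ge\delta\}$.

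Any weak-$*$ accumulation point $\kappa$ of $(\kappa_j)$ is invariant, because $n_j\to\infty$. It satisfies $\kappa(K)\ge\nu$, because $K$ is closed. By (2.1), it also satisfies $\int\rho(h(x),h(y))\,d\kappa=0$. Thus, with $\kappa$-probability at least $\nu$, the points $x$ and $y$ are distinct and lie in the same fibre. The image of $\kappa$ under $(x,y)\mapsto h(x)$ is then a $g$-invariant probability measure giving mass at least $\nu$ to $\{\xi\mid\#h^{-1}(\xi)>1\}$. This contradicts the hypothesis. ∎

## 3 Amorphic complexity of pinched skew products

Until Section 3.4, we fix $\alpha>2$ and write $f=f^0$, $s(\theta)=|\sin\pi\theta|$ and $f_\theta(x)=s(\theta)\tanh(\alpha x)$. We put
$$
\lambda:=\int_{\mathbb T^1}\log(\alpha s)=\log(\alpha/2)>0 .
$$

The attracting invariant graph of $f$ was constructed by Keller [K]. Its description through iterated boundary lines and peaks is due to [J, GJ], and the proof in [FGJ] builds on their estimates. We keep that picture but replace the estimates by the observation that the fibre maps contract on average in the coordinate $1/x$. Passing to reciprocals is the classical way to linearise the Beverton–Holt map $x\mapsto ax/(1+x)$. For related work on concave fibre maps, see [K, BO, AM].

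### 3.1 The invariant graph

For $x,y>0$ and $\theta,\theta'\ne0$, we have
$$
\Big|\frac1{f_\theta(x)}-\frac1{f_\theta(y)}\Big|\le\frac1{\alpha s(\theta)}\Big|\frac1x-\frac1y\Big|, \tag{3.1}
$$
$$
|\log f_\theta(x)-\log f_{\theta'}(y)|\le|\log x-\log y|+|\log s(\theta)-\log s(\theta')|. \tag{3.2}
$$
Both follow from $\sinh z\ge z$. Indeed, $u\mapsto\coth(\alpha/u)$ has derivative $\alpha^{-1}(z/\sinh z)^2$ with $z=\alpha/u$. Similarly, $v\mapsto\log\tanh(\alpha e^v)$ has derivative $z/\sinh z$ with $z=2\alpha e^v$.

Let $\varphi_0:=1$ and, for $n\ge1$,
$$
\varphi_n(\theta):=f_{\theta-\omega}\circ\dots\circ f_{\theta-n\omega}(1),\qquad
P_n(\theta):=\prod_{k=1}^n\alpha s(\theta-k\omega),\qquad
m_n(\theta):=\min_{1\le k\le n}\|\theta-k\omega\| .
$$
The $\varphi_n$ decrease to a function $\varphi$ with $f_\theta(\varphi(\theta))=\varphi(\theta+\omega)$. Since $\tanh z\le z$, we have $\varphi\le P_n$.

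Suppose $\theta\notin\{k\omega\mid k\ge1\}$. Applying (3.1) $k-1$ times to the starting values $1$ and $s(\theta-k\omega)\tanh\alpha$ gives $1/\varphi_k-1/\varphi_{k-1}\le\alpha\coth(\alpha)/P_k$. Hence
$$
\varphi_n-\varphi\ \le\ \frac1\varphi-\frac1{\varphi_n}\ \le\ \alpha\coth(\alpha)\sum_{k>n}\frac1{P_k}\qquad(n\ge0), \tag{3.3}
$$
with the convention $1/0=\infty$.

It remains to estimate $P_n$. Two integers $k$ with $\|\theta-k\omega\|<r$ differ by more than $(c/2r)^{1/\tau}$. So, for any set $J$ of $L$ consecutive integers,
$$
\#\{k\in J\mid\|\theta-k\omega\|<r\}\le1+L(2r/c)^{1/\tau}. \tag{3.4}
$$

**Lemma 3.1.** *For each $\varepsilon>0$ there is $C>0$ such that, for all $n\ge1$,*
$$
C^{-1}e^{(\lambda-\varepsilon)n}m_n\le P_n\le Ce^{(\lambda+\varepsilon)n}m_n .
$$

*Proof.* Assume $m_n(\theta)>0$, as otherwise all three terms vanish. For $0<\eta<1/2$, let $w(\theta):=\min\{1,\|\theta\|/\eta\}$. Then $\log(\alpha s/w)$ extends to a continuous function with integral $\lambda+2\eta$. By unique ergodicity of the rotation,
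$$
P_n(\theta)=e^{n(\lambda+2\eta+o(1))}\prod_{k=1}^nw(\theta-k\omega)
$$
uniformly in $\theta$. Let $k_0$ attain the minimum $m_n(\theta)$. The factor with index $k_0$ lies between $m_n(\theta)$ and $m_n(\theta)/\eta$. For the other indices in $\{1,\dots,n\}$, (3.4) yields
$$
0\le-\sum_{k\ne k_0}\log w(\theta-k\omega)=\int_0^\eta\#\{k\ne k_0\mid\|\theta-k\omega\|<r\}\,\frac{dr}r\le n\tau(2\eta/c)^{1/\tau}.
$$
Choosing $\eta$ small proves the lemma. ∎

### 3.2 The upper bound

**Proposition 3.2.** *There is an invariant set $\Omega$ of full measure with $\overline{\mathrm{ac}}(f|_{\Omega\times[0,1]})\le1$.*

*Proof.* We have $\int m_k^{-1/2}\le k\int\|\theta\|^{-1/2}d\theta\le3k$. By (3.3) and Lemma 3.1 with $\varepsilon=\lambda/2$,
$$
\int\Big(\frac1\varphi-\frac1{\varphi_n}\Big)^{1/2}=O\Big(\sum_{k>n}ke^{-\lambda k/4}\Big)=O(e^{-\lambda n/5}). \tag{3.5}
$$
In particular, $\varphi>0$ almost everywhere. Put $t_n:=e^{-\sqrt n}$ and
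$$
E_n:=\{\varphi_n-\varphi>1/n\}\cup\{m_n<2n^2t_n\}.
$$
By (3.5) and Markov's inequality, $\mathrm{Leb}(E_n)\le5n^3t_n$ for large $n$.

Suppose $\theta,\theta'\notin E_n$ and $\|\theta-\theta'\|\le t_n$. Then $m_n\ge n^2t_n$ on the short arc between them. As $|(\log s)'|\le1/\|\cdot\|$, we get $|\log s(\theta-k\omega)-\log s(\theta'-k\omega)|\le n^{-2}$ for $1\le k\le n$. Iterating (3.2) gives $|\log\varphi_n(\theta)-\log\varphi_n(\theta')|\le1/n$, and therefore
$$
|\varphi(\theta)-\varphi(\theta')|\le2/n. \tag{3.6}
$$

Almost every $\theta$ has the following three properties, the last two by Birkhoff's theorem:

- $\varphi(\theta)>0$;
- $P_j(\theta+j\omega)\to\infty$ as $j\to\infty$;
- the orbit of $\theta$ visits each $E_n$ with frequency $\mathrm{Leb}(E_n)$.

Let $\Omega$ be the set of $\theta$ for which all points $\theta+k\omega$, $k\in\mathbb Z$, have these properties. For $\theta\in\Omega$ and $x>0$, write $f^j(\theta,x)=(\theta+j\omega,x_j)$. Then (3.1) gives
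$$
|x_j-\varphi(\theta+j\omega)|\le\frac{|1/x-1/\varphi(\theta)|}{P_j(\theta+j\omega)}\longrightarrow0. \tag{3.7}
$$

Fix $\delta>0$. For large $n$, cut the circle into $\lceil1/t_n\rceil$ equal arcs. Consider two points of $\Omega\times[0,1]$ over the same arc whose second coordinates are both zero or both positive. By (3.6) and (3.7), their orbits are $\delta$-apart with frequency at most $2\,\mathrm{Leb}(E_n)$. Hence
$$
\mathrm{Sep}(f|_{\Omega\times[0,1]},\delta,\nu)\le2\lceil e^{\sqrt n}\rceil\qquad\text{whenever }\nu>10n^3e^{-\sqrt n}.
$$
As $\nu\to0$, we can choose such an $n$ with $\sqrt n\sim\log(1/\nu)$. The proposition follows. ∎

### 3.3 The lower bound

The graph is low near each point $n\omega$, and high outside a union of exponentially small intervals around these points. We show that a shift by $t$ moves a suitable low interval largely into the high region. Write $B_r(\theta)$ for the open interval of radius $r$ around $\theta$.

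**Lemma 3.3.** *Let $0<\varepsilon<\lambda$ and $\gamma:=(\lambda+3\varepsilon)/(\lambda-\varepsilon)$. There are $\delta>0$ and $t_0\in(0,1/2)$ such that the sets $D_t:=\{\theta\mid\varphi(\theta+t)-\varphi(\theta)\ge\delta\}$ satisfy*
$$
\mathrm{Leb}(D_t)\ge t^\gamma\qquad(0<t\le t_0).
$$

*Proof.* Let $a:=\lambda-\varepsilon$ and $r_k:=be^{-ak}$, where $0<b\le1/2$ is so small that $\sum_{k\ge1}(4r_k/c)^{1/\tau}\le1/2$. Outside $V:=\bigcup_{k\ge1}B_{r_k}(k\omega)$, we have $m_k\ge r_k$ for all $k$. There, Lemma 3.1 with $\varepsilon/2$ gives $P_k\ge bC^{-1}e^{\varepsilon k/2}$. By (3.3) with $n=0$, there is $\delta>0$ such that
$$
\varphi\ge2\delta\quad\text{outside }V. \tag{3.8}
$$

For small $t>0$, put
$$
N:=\lceil a^{-1}\log(1/t)\rceil,\qquad L:=3\lceil\sqrt N\rceil,\qquad \ell:=e^{-(\lambda+2\varepsilon)N}.
$$
Then $t^\gamma\le\ell\le r_N\le t/2$. By (3.4), at most $\sqrt N+L/2<L$ integers $n\in[N,N+L)$ satisfy $\|n\omega+t-k\omega\|<2r_k$ for some $1\le k\le\sqrt N$. Choose $n$ in this range for which none of these inequalities holds, and let $I:=B_\ell(n\omega)$. On $I$, Lemma 3.1 gives
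$$
\varphi\le P_n\le Ce^{(\lambda+\varepsilon)n}\ell\le Ce^{-\varepsilon N+(\lambda+\varepsilon)L}<\delta, \tag{3.9}
$$
provided $t$ is small.

We claim that $I+t$ misses $B_{r_k}(k\omega)$ for all $k\le N^2$. It suffices to check that $\|n\omega+t-k\omega\|\ge r_k+\ell$.

- For $k\le\sqrt N$, this follows from the choice of $n$ and $\ell\le r_k$.
- For $k=n$, the left side is $t\ge2r_N\ge r_n+\ell$.
- For the remaining $k\le N^2$, the left side is at least $cN^{-2\tau}-t$, whereas $t$, $r_k$ and $\ell$ are all $O(e^{-a\sqrt N})$.

The intervals with $k>N^2$ have total length $O(e^{-aN^2})$, which is less than $\ell$ for small $t$. Since $I$ has length $2\ell$, the set of $\theta\in I$ with $\theta+t\notin V$ has measure at least $\ell\ge t^\gamma$. By (3.8) and (3.9), this set lies in $D_t$. ∎

**Proposition 3.4.** *Every invariant set $\Omega$ of full measure satisfies $\underline{\mathrm{ac}}(f|_{\Omega\times[0,1]})\ge1$.*

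*Proof.* Take $\gamma,\delta,t_0$ from Lemma 3.3. By Birkhoff's theorem, there is $\theta$ such that every point of $\theta+\mathbb Q$ lies in $\Omega$ and visits each $D_t$, $t\in\mathbb Q$, with frequency $\mathrm{Leb}(D_t)$. For $M\in\mathbb N$, consider the points
$$
\big(\theta+i/M,\ \varphi(\theta+i/M)\big),\qquad i=0,\dots,\lfloor t_0M\rfloor .
$$
Their orbits stay on the graph of $\varphi$, and their base points differ by rational numbers $t\in[1/M,t_0]$. By Lemma 3.3, they are $(f,\delta,M^{-\gamma})$-separated. Thus
$$
\mathrm{Sep}(f|_{\Omega\times[0,1]},\delta,\nu)\ge t_0\lfloor\nu^{-1/\gamma}\rfloor ,
$$
and the lower amorphic complexity is at least $1/\gamma$. Now let $\varepsilon\to0$. ∎

### 3.4 The unpinched case

**Proof of Theorem 1.3.** Propositions 3.2 and 3.4 give the first assertion. For the second, let $\beta>0$. We show that separation numbers are bounded.

If $\alpha=0$, all orbits land on the zero line and the claim is clear. Otherwise, define $\lambda$, $P_n$, $\varphi_n$ and $\varphi$ as before, with $s+\beta$ in place of $s$ and starting value $1+\beta$. Inequality (3.1) remains valid. Since $\log(s+\beta)$ is continuous, $P_n=e^{n(\lambda+o(1))}$ uniformly.

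If $\lambda>0$, then (3.1) gives $|1/\varphi_{n+1}-1/\varphi_n|=O(1/P_n)$. So $1/\varphi_n$ converges uniformly, and $\varphi$ is continuous and positive. By (3.1) again, its graph attracts every orbit with $x>0$. Given $\delta>0$, cut the circle into finitely many arcs of length less than $\delta$, on each of which $\varphi$ varies by less than $\delta/2$. For any $\nu>0$, an $(f^\beta,\delta,\nu)$-separated set has at most two points over each arc, one with $x=0$ and one with $x>0$.

If $\lambda\le0$, consider an orbit $(\theta+n\omega,x_n)$. Put $M_n:=\#\{0\le k<n\mid x_k\ge\delta\}$ and $q:=\tanh(\alpha\delta)/(\alpha\delta)<1$. As $\tanh(z)/z$ decreases,
$$
x_n\le(1+\beta)P_n(\theta+n\omega)\,q^{M_n}\le e^{o(n)}q^{M_n}.
$$
Hence $M_n=o(n)$ along the times with $x_n\ge\delta$. These are the only times at which $M_n$ increases, so they have density zero. For any $\nu>0$, the base points of an $(f^\beta,\delta,\nu)$-separated set are therefore at least $\delta$ apart.

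In both cases, $\mathrm{Sep}(f^\beta,\delta,\nu)$ is bounded independently of $\nu$, so $\mathrm{ac}(f^\beta)=0$. ∎
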